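\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\nt}{\mathfrak n}\newcommand{\ut}{\mathfrak u}
\newcommand{\at}{\mathfrak a}\newcommand{\bt}{\mathfrak b}
\newcommand{\pt}{\mathfrak p}\newcommand{\qt}{\mathfrak q}
\newcommand{\rt}{\mathfrak r}\newcommand{\st}{\mathfrak s}
\newcommand{\zt}{\mathfrak z}\newcommand{\lk}{\mathfrak l}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathb Q}
\renewcommand{\Q}{\mathbb Q}
\title{The range of validity of the orbit method\\ for classical unipotent groups over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
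\maketitle

\section{Introduction and main results}

Let $k=\mathbb F_q$ be a finite field of characteristic $p$, $\Phi$ a classical root system, and $U$ a maximal unipotent subgroup of the corresponding group of $m\times m$ matrices over $k$. Denote by $\nt$ the associative algebra of strictly upper triangular $m\times m$ matrices. If $\Phi=A_{m-1}$, then $U=1+\nt$, with Lie algebra $\ut=\nt$. If $\Phi=B_n$ (where $m=2n+1$) or $\Phi=C_n,D_n$ (where $m=2n$), we assume that $p$ is odd. In these cases
\[
U=\{g\in1+\nt\mid g^\dagger=g^{-1}\},\qquad \ut=\{x\in\nt\mid x^\dagger=-x\},
\]
where $\dagger$ is the adjoint for a non-degenerate symmetric or skew-symmetric form with antidiagonal Gram matrix. We extend every $f\in\ut^*$ to $\nt$ by zero on the self-adjoint matrices.

Fix a non-trivial character $\theta\colon k\to\mathbb C^\times$ and a series $\ell\in k[[T]]$ with
\[
\ell(T)\equiv\sum_{0<j<p}(-1)^{j-1}T^j/j\pmod{T^p},
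\]
and put $\log g=\ell(g-1)$. In types $B,C,D$ we also require $\ell((1+T)^{-1}-1)=-\ell(T)$. For example, one can take the sum of $\frac2j\bigl(\frac T{2+T}\bigr)^j$ over odd $j<p$. Then $\log\colon U\to\ut$ is a $U$-equivariant bijection. To a coadjoint orbit $\Omega\subset\ut^*$ one attaches the function
\begin{equation}\label{kir}
\chi_\Omega(g)=|\Omega|^{-1/2}\sum_{\lambda\in\Omega}\theta(\lambda(\log g)),\qquad g\in U.
\end{equation}
We say that \emph{the orbit method holds for $U$} if $\Omega\mapsto\chi_\Omega$ is a bijection from the coadjoint orbits onto the irreducible complex characters of $U$.

By a theorem of Kazhdan \cite{Ka}, it holds for $p\ge m$. Work on these orbits is usually done under such an assumption. This includes Ignatyev's paper \cite{Ig} on polarizations and dimensions of the orbits associated with orthogonal subsets of $\Phi^+$, and later papers such as \cite{IV}. Kirillov \cite{Ki} conjectured that in type $A$ formula \eqref{kir}, with $g-1$ in place of $\log g$, is valid for every $p$. Isaacs and Karagueuzian \cite{IK} disproved this by finding that $U$ has non-real characters for $m=13$, $q=2$. In type $A$, Sangroniz \cite{Sa} established the orbit method for $m<2p$, and Evseev \cite{Ev} treated $m\le12$ with the help of a computer. Marberg \cite{M2} showed that it fails for $m>6p$. As far as we know, the exact range has not been determined for any odd prime.

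Our aim is to determine this range. We prove that \emph{in types $A$ and $C$ the orbit method holds if and only if $m\le6p$}. In the orthogonal types the same bound is sufficient, and we prove its sharpness up to an additive constant $3$. We also find the field generated by the character values of $U$ in types $A$ and $C$, for all $m$ and $q$. Put
\[
\varepsilon=0\ \text{ in types $A,C$},\qquad \varepsilon=3\ \text{ in types $B,D$}.
\]

\medskip
Section \ref{spol} is devoted to polarizations. A \emph{polarization} of $\ut$ at $f$ is a Lie subalgebra that is a maximal isotropic subspace for the form $f([x,y])$. For an associative algebra $\at$, let $\at^r$ be the span of the products of $r$ elements. The following result does not involve the characteristic.

\begin{theorem}\label{tpol}
Let $r\ge2$ and $m\le6r$. For every $f\in\ut^*$ there is an associative subalgebra $\at\subset\nt$, stable under $\dagger$ in types $B,C,D$, such that $\at\cap\ut$ is a polarization of $\ut$ at $f$ and
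\[
f([\at,\at])=f(\at^r)=0.
\]
\end{theorem}

The number $6$ comes from a theorem of Ringel and Schmeier \cite{RS} on invariant subspaces of nilpotent operators (Theorem \ref{RS} below). We combine it with a reduction procedure close to those of Evseev \cite{Ev} and Marberg \cite{M1}. The new point is a property of linear forms that follows from the former and survives the latter.

In Section \ref{schar} we pass to characters and obtain the main result.

\begin{theorem}\label{tmain}
\textup{a)} If $m\le6p$, then the orbit method holds for $U$.

\textup{b)} If $m>6p+\varepsilon$, then it fails, even when $\log$ in \eqref{kir} is replaced by an arbitrary bijection $U\to\ut$.
\end{theorem}

Let $\Q(U)$ be the field generated by the values of all characters of $U$, and let $\zeta_r$ be a primitive $r$th root of unity.

\begin{theorem}\label{tfield}
Let $r=p^a$, $a\ge1$. If $m\le6r$, then $\Q(U)\subset\Q(\zeta_r)$. If $m>6r+\varepsilon$, then $\zeta_{pr}\in\Q(U)$. In types $A$ and $C$ one has $\Q(U)=\Q(\zeta_r)$, where $r$ is the least such power of $p$ with $m\le6r$.
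\end{theorem}

In type $A$, characters with values outside $\Q(\zeta_r)$ for $m>6r$ were constructed in \cite{M2}, so Theorem \ref{tmain} b) is not new in that type. We give a different construction, which covers all four types.

The orbits studied in \cite{Ig} need no bound on $m$ at all. Let $e_\beta^*$, $\beta\in\Phi^+$, be the basis of $\ut^*$ dual to the root vectors.

\begin{corollary}\label{corth}
Let $D\subset\Phi^+$ be linearly independent (for instance, orthogonal), and let $\Omega$ be the orbit of $\sum_{\beta\in D}\xi_\beta e_\beta^*$, $\xi_\beta\in k^\times$. Then $\chi_\Omega$ is an irreducible character of $U$.
\end{corollary}
\noindent(For orthogonal subsets in type $A$, see \cite{M1}.)

Section \ref{sdim} shows that the orbits give the correct dimensions in a range twice as long. This numerical form of the orbit method is known to fail for general algebra groups \cite{JZ}. The section ends with the proof of a technical lemma needed in Section \ref{spol}.

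\begin{theorem}\label{tdim}
If $m\le12p$, then for every $N$ the number of irreducible representations of $U$ of dimension $N$ equals the number of coadjoint orbits of cardinality $N^2$.
\end{theorem}

Theorem \ref{tmain} leaves open the orthogonal groups with $m=6p+1$, $6p+2$, $6p+3$. Our method also does not reach the exceptional groups. Their Coxeter numbers are less than $6p$ for every good prime $p$, which suggests the following.

\begin{conjecture}
Let $U$ be a maximal unipotent subgroup of an exceptional Chevalley group over a finite field of good characteristic. Then the orbit method holds for $U$, with a suitable Springer isomorphism in place of $\log$.
\end{conjecture}

\section{An associative polarization at $f$}\label{spol}

From now on, subalgebras of $\nt$ are associative, and $r\ge2$. In types $B,C,D$ we call a subspace of $\nt$ \emph{admissible} if it is $\dagger$-stable, and a linear form $f$ on it \emph{admissible} if $f(x^\dagger)=-f(x)$. In type $A$ all subspaces and forms are admissible, and \emph{every term or condition involving $\dagger$ is to be omitted}.

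For an admissible subalgebra $\st$ put $U_\st=U\cap(1+\st)$ and $\ut_\st=\ut\cap\st$. The series $\ell$ is invertible under composition, so $\log$ maps $U_\st$ bijectively onto $\ut_\st$. Restriction identifies the admissible forms on $\st$ with $\ut_\st^*$, equivariantly under $U_\st$. The words ``isotropic'' and ``orthogonal'' refer to the alternating form $f([x,y])$. For admissible $f$ this form is $\dagger$-invariant, so self-adjoint elements are orthogonal to skew-adjoint ones. We shall use the identity
\begin{equation}\label{cyc}
[xy,z]=[x,yz]+[y,zx].
\end{equation}

\begin{definition}
Let $f$ be a linear form on a subalgebra $\st$. An \emph{$f$-sequence in $\st$} is a sequence $x=(x_i)_{i\in\Z}$ of elements of $\st$ such that
\begin{equation}\label{seq}
f(x_iy)=f(yx_{i+1})\qquad\text{for all }y\in\st,\ i\in\Z.
\end{equation}
The pair $(\st,f)$ is \emph{$r$-small} if $f(x^{(1)}_0\cdots x^{(r)}_0)=0$ for any $f$-sequences $x^{(1)},\dots,x^{(r)}$ in $\st$.
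\end{definition}

Moving the factors one at a time from the left end to the right end, we get
\begin{equation}\label{const}
f(x^{(1)}_i\cdots x^{(r)}_i)=f(x^{(1)}_{i+1}\cdots x^{(r)}_{i+1}).
\end{equation}
We first show that smallness gives the required polarization.

\begin{lemma}\label{lred}
Let $(\st,f)$ be admissible and $r$-small, and let $a\in\st$ satisfy
\begin{equation}\label{conda}
f(a\st)=f(\st a\st)=f(\st^2a)=0.
\end{equation}
Then $\st'=\{x\in\st\mid f(xa)=f(a^\dagger x)=0\}$ is an admissible subalgebra containing $a$ and $a^\dagger$, and $(\st',f)$ is $r$-small. Every maximal isotropic subspace of $\st'$ is maximal isotropic in $\st$.
\end{lemma}
\begin{proof}
The subspace $\st_1=\{x\in\st\mid f(xa)=0\}$ contains $a$ and $\st^2$, so it is a subalgebra. Let $x$ be an $f$-sequence in $\st_1$. The form $y\mapsto f(x_iy)-f(yx_{i+1})$ on $\st$ vanishes on $\st_1$. Hence it equals $c_{i+1}f(ya)$ for some $c_{i+1}\in k$. Since $f(a\st)=0$, the elements $x_i+c_ia$ form an $f$-sequence in $\st$. Moreover, $f$ kills every product of at least two elements of $\st_1$ in which some factor is $a$. So replacing $x_0$ by $x_0+c_0a$ does not change the values $f(x_0^{(1)}\cdots x_0^{(r)})$, and $(\st_1,f)$ is $r$-small. In type $A$ we have $\st'=\st_1$.

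In the other types put $b=a^\dagger$. Then $f(\st b)=f(\st b\st)=f(b\st^2)=0$. Also $f(ba)=0$, because $ba$ is self-adjoint. Thus $b\in\st_1$. The same argument with left and right interchanged, applied to $\st_1$ and $b$, shows that $(\st',f)$ is $r$-small. Clearly $\st'$ is admissible and contains $a$ and $b$.

Finally, $\st'$ is the orthogonal complement of $ka+ka^\dagger$ in $\st$. A maximal isotropic subspace of $\st'$ therefore contains $a$ and $a^\dagger$, and any isotropic subspace of $\st$ containing it lies in $\st'$.
\end{proof}

The left and right kernels of the bilinear form $f(xy)$ on $\st$,
\[
\lk=\{a\in\st\mid f(a\st)=0\},\qquad \lk'=\{a\in\st\mid f(\st a)=0\},
\]
have the same dimension.

\begin{lemma}\label{lker}
\textup{a)} Let $\zt\subset\lk\cap\lk'$ be a subspace different from $\lk$. There is $a\in\lk\setminus\zt$ with $a\st+\st a\subset\zt$. Any such $a$ satisfies \eqref{conda}.

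\textup{b)} If $(\st,f)$ is $r$-small and $\lk\subset\lk'$, then $f(\st^r)=0$.
\end{lemma}
\begin{proof}
a) Choose $a\in(\lk\setminus\zt)\cap\st^j$ with $j$ as large as possible. Since $\lk$ is a right ideal, $a\st\subset\lk\cap\st^{j+1}\subset\zt$. Hence $f(\st a\st)=0$, that is, $\st a\subset\lk$. Then $\st a\subset\lk\cap\st^{j+1}\subset\zt$ as well. Condition \eqref{conda} follows from $a\in\lk$ and $\zt\subset\lk'$.

b) Here $\lk=\lk'$, and $f(xy)$ is non-degenerate on $\st/\lk$. So \eqref{seq} can be solved for $x_{i+1}$ given $x_i$, and for $x_i$ given $x_{i+1}$. Thus every element of $\st$ is the term $x_0$ of an $f$-sequence.
\end{proof}

\begin{proposition}\label{ppol}
Let $f\in\ut^*$, with $m$ arbitrary. If $(\nt,f)$ is $r$-small, then there is a subalgebra $\at$ with the properties listed in Theorem \ref{tpol}.
\end{proposition}
\begin{proof}
Start with $\st=\nt$. If $\lk\not\subset\lk'$, apply Lemma \ref{lker} a) with $\zt=\lk\cap\lk'$, and then Lemma \ref{lred}. Since $a\notin\lk'$, the resulting subalgebra $\st'$ is proper. After finitely many steps we reach an admissible $r$-small pair $(\st,f)$ with $\lk\subset\lk'$. Then $f(\st^r)=0$, and the maximal isotropic subspaces of $\st$ are maximal isotropic in $\nt$.

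Inside $\st$ we use Vergne's construction (compare \cite{BD}). Refine the filtration by powers of $\st$ to a complete flag of admissible ideals $\st_j$, $\dim\st_j=j$. This is possible because $\dagger$ is diagonalizable. Put
\[
\at_j=\{x\in\st_j\mid f([x,\st_j])=0\},\qquad \at=\sum_j\at_j.
\]
For any alternating form and any complete flag, this sum is a maximal isotropic subspace \cite[1.12.3]{Di}. It is admissible. Identity \eqref{cyc} gives $\at_i\at_j\subset\at_{\min(i,j)}$, so it is a subalgebra, and $f(\at^r)=0$. In types $B,C,D$ the space $\nt$ is the orthogonal direct sum of its skew-adjoint and self-adjoint parts, and $\at$ splits accordingly. Hence $\at\cap\ut$ is maximal isotropic in $\ut$.
\end{proof}

It remains to prove smallness for $m\le6r$. We use the following theorem. In the language of \cite{RS}, it says that every object of the category $\mathcal S(6)$ is gradable, that is, the covering functor is dense.

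\begin{theorem}[Ringel--Schmeier \cite{RS}]\label{RS}
Let $W$ be a finite-dimensional vector space over a field, $T$ an operator on $W$ with $T^6=0$, and $W'$ a $T$-invariant subspace. Then $W$ has a $\Z$-grading for which $W'$ is homogeneous and $T$ has degree $1$.
\end{theorem}

The passage from invariant subspaces to flags in the next proof is in the spirit of \cite{HR,RZ}.

\begin{lemma}\label{lcone}
Let $F$ be a finite field, $\qt$ an algebra of all block upper triangular matrices over $F$ with at most six diagonal blocks, and $\rt$ its radical. For every $f\in\rt^*$ and $c\in F^\times$ there is $g\in\qt^\times$ such that $f(gX)=cf(Xg)$ for all $X\in\rt$.
\end{lemma}
\begin{proof}
Let $0=V_0\subset V_1\subset\dots\subset V_6=V$ be the flag defining $\qt$, with repetitions allowed. Take $X\in\rt$, so that $XV_i\subset V_{i-1}$. Consider the surjection of $F[T]$-modules
\[
\pi\colon W=\bigoplus_{j=1}^6V_j\otimes F[T]/(T^j)\longrightarrow V,\qquad \pi(v\otimes T^l)=X^lv.
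\]
One has $\pi(\ker T^i)=V_i$. Indeed, the part of $\ker T^i$ in the $j$th summand is mapped into $V_{\min(i,j)}$, and the $i$th summand is mapped onto $V_i$. Apply Theorem \ref{RS} to $W'=\ker\pi$. The induced grading of $V$ makes every $V_i$ homogeneous and gives $X$ degree $1$. The operator acting by $c^d$ in degree $d$ lies in $\qt^\times$ and conjugates $X$ to $cX$.

Thus $\qt^\times$ and $\qt^\times\times F^\times$ have the same orbits on $\rt$, where $F^\times$ acts by scalars. By Burnside's lemma, a finite group acting linearly on a finite vector space has as many orbits on it as on the dual space. So our two groups have equally many orbits on $\rt^*$, and therefore the same orbits. Hence there is $g\in\qt^\times$ with $f(gXg^{-1})=cf(X)$ for all $X\in\rt$. Now replace $X$ by $Xg$.
\end{proof}

\begin{lemma}\label{ltel}
Let $g$ be an invertible $m\times m$ matrix over a field, $\rt$ a space of matrices with $g\rt+\rt g\subset\rt$, and $f\in\rt^*$. Suppose that $f(gX)=cf(Xg)$ on $\rt$, where $c\ne0$ has multiplicative order greater than $m$. If $X_0,X_1,\ldots\in\rt$ satisfy $f(X_ig^j)=f(g^jX_{i+1})$ for all $i,j\ge0$, then $f(X_0)=0$.
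\end{lemma}
\begin{proof}
We have $f(g^jX_i)=c^jf(X_ig^j)=c^jf(g^jX_{i+1})$. Hence
\[
f(P(g)X_0)=f(P(c^ig)X_i)
\]
for every polynomial $P$ and every $i\ge0$. Let $\Delta$ be the characteristic polynomial of $g$. It follows that $f(P(g)X_0)=0$ for all $P$ in the ideal generated by the polynomials $\Delta(c^{-i}T)$, $i\ge0$. A common root of these polynomials would give more than $m$ distinct eigenvalues of $g$. So the ideal contains $1$.
\end{proof}

\begin{proposition}\label{psmall}
If $m\le6r$, then $(\nt,f)$ is $r$-small for every $f\in\nt^*$.
\end{proposition}
\begin{proof}
Let $\bt$ be the algebra of all upper triangular matrices. Call an $f$-sequence in $\nt$ \emph{strong} if \eqref{seq} holds for all $y\in\bt$. By Lemma \ref{lstrong} below, for every $f$-sequence $x$ we can write $x_0=x'_0+x''_0$, where $x'$ is strong and $x''$ is an $f$-sequence with finitely many non-zero terms. By \eqref{const}, $f(x_0^{(1)}\cdots x_0^{(r)})=0$ whenever one of the sequences is of the latter kind. So we may assume that $x^{(1)},\dots,x^{(r)}$ are all strong.

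Divide $1,\dots,m$ into at most six consecutive intervals of length at most $r$, and let $\qt\supset\rt$ be the corresponding block triangular algebra and its radical. Put $X_i=x_i^{(1)}\cdots x_i^{(r)}$. Then $X_i\in\nt^r\subset\rt$. The non-zero entries of a matrix $e\in\qt$ lie at most $r-1$ places below the diagonal. Hence a product of $e$ and $r-1$ elements of $\nt$, in any order, lies in $\bt$. We may therefore move the factors of $X_i$ one at a time to the right of $e$, and obtain
\[
f(X_ie)=f(eX_{i+1}),\qquad e\in\qt.
\]
Extend scalars to a finite field containing an element $c$ of order greater than $m$. Lemmas \ref{lcone} and \ref{ltel} now give $f(X_0)=0$.
\end{proof}

Propositions \ref{ppol} and \ref{psmall} prove Theorem \ref{tpol}.

\section{The character of the orbit $\Omega$}\label{schar}

We begin with two standard computations.

\begin{lemma}\label{lstab}
Let $(\st,f)$ be admissible, and let $\ut_\st^f$ be the radical of the form $f([x,y])$ on $\ut_\st$. The stabilizer of $f$ in $U_\st$ has order $|\ut_\st^f|$. In particular, the cardinality of the orbit of $f$ is an even power of $q$.
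\end{lemma}
\begin{proof}
An element $1+x\in U_\st$ fixes $f$ if and only if $x$ belongs to $\st^f=\{x\in\st\mid f([x,\st])=0\}$. By \eqref{cyc}, $\st^f$ is an admissible subalgebra. So $\log$ maps the stabilizer bijectively onto $\ut\cap\st^f=\ut_\st^f$.
\end{proof}

For $x\in\ut$ put $K_\Omega(x)=|\Omega|^{-1/2}\sum_{\lambda\in\Omega}\theta(\lambda(x))$, so that $\chi_\Omega=K_\Omega\circ\log$. By Fourier analysis on the additive group $\ut$, the functions $K_\Omega$ form an orthonormal basis of the space of $U$-invariant functions on $\ut$.

\begin{lemma}\label{lind}
Let $f\in\Omega$, and let $\at$ be an admissible isotropic subalgebra such that $\pt=\at\cap\ut$ is a polarization at $f$. Let $\theta_\pt$ be the function on $\ut$ equal to $\theta\circ f$ on $\pt$ and to $0$ elsewhere. Then
\begin{equation}\label{ind}
K_\Omega(x)=\frac1{|\pt|}\sum_{g\in U}\theta_\pt(g^{-1}xg).
\end{equation}
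\end{lemma}
\begin{proof}
Let $\pt^\perp\subset\ut^*$ be the annihilator of $\pt$. By Lemma \ref{lstab},
\[
|\Omega|^{1/2}=|\ut:\pt|=|\pt:\ut^f|=|\pt^\perp|.
\]
The group $U_\at$ fixes $f|_\at$, so the $U_\at$-orbit of $f$ lies in $f+\pt^\perp$. This orbit has at least $|\pt:\ut^f|$ elements. Hence it equals $f+\pt^\perp$, and $f+\pt^\perp\subset\Omega$. Now
$\theta_\pt(x)=|\pt^\perp|^{-1}\sum_{\lambda\in f+\pt^\perp}\theta(\lambda(x))$, and averaging over $U$ gives \eqref{ind}.
\end{proof}

\begin{proposition}\label{pchar}
If $f\in\Omega$ and $(\nt,f)$ is $r$-small for some $r\le p$, then $\chi_\Omega$ is an irreducible character of $U$.
\end{proposition}
\begin{proof}
Take $\at$ from Proposition \ref{ppol}, so that $f(\at^p)=0$. Modulo $\at^p$, our $\log$ is the usual logarithm. The terms of degree less than $p$ in the Campbell--Hausdorff formula have denominators prime to $p$. Hence
\[
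\log(gh)-\log g-\log h\in[\at,\at]+\at^p\qquad\text{for }g,h\in U_\at.
\]
So $\theta\circ f\circ\log$ is a linear character of $U_\at$. By \eqref{ind}, it induces $\chi_\Omega$. This character has norm $1$, so it is irreducible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tmain} a)]
By Propositions \ref{psmall} and \ref{pchar} with $r=p$, all the $\chi_\Omega$ are irreducible characters. They form a basis of the class functions, so each irreducible character occurs exactly once.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corth}]
Let $f=\sum_{\beta\in D}\xi_\beta e_\beta^*$. Since $D$ is linearly independent, over a finite extension of $k$ there are a scalar $c$ of order greater than $m$ and an element $g$ of the diagonal torus of our classical group with $\beta(g)=c$ for all $\beta\in D$. Then $f(gX)=cf(Xg)$ on $\nt$. If $x,x'$ are $f$-sequences in $\nt$ and $X_i=x_ix'_i$, two applications of \eqref{seq} give $f(X_ig^j)=f(g^jX_{i+1})$. By Lemma \ref{ltel}, $(\nt,f)$ is $2$-small, and Proposition \ref{pchar} applies.
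\end{proof}

The fields of values are governed by the next two propositions.

\begin{proposition}\label{pconj}
Let $m\le6r$, and let $\varphi\in k[[T]]$ satisfy $\varphi\equiv T\pmod{T^r}$ and $\varphi(\ut)\subset\ut$. Then every $x\in\ut$ is $U$-conjugate to $\varphi(x)$.
\end{proposition}
\begin{proof}
Let $f\in\ut^*$ and take $\at$ from Theorem \ref{tpol}. We have $x\in\at$ if and only if $\varphi(x)\in\at$, and in this case $\varphi(x)-x\in\at^r$. Hence $\theta_\pt\circ\varphi=\theta_\pt$. By \eqref{ind}, $K_\Omega(\varphi(x))=K_\Omega(x)$ for all $\Omega$. These functions separate the adjoint orbits.
\end{proof}

\begin{proposition}\label{pnon}
Let $m>6r+\varepsilon$ and $\varphi\equiv T+cT^r\pmod{T^{r+1}}$, $c\in k^\times$. There is $x\in\ut$ that is not conjugate to $\varphi(x)$ by any invertible upper triangular matrix.
\end{proposition}
\begin{proof}
We build a flag that remembers a cross-ratio over $O=k[[T]]$ with enough precision to detect the substitution $T\mapsto\varphi(T)$.

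1. Let $(d,\delta)$ be $(1,0)$ in type $A$, $(2,0)$ in type $C$, and $(2,1)$ in types $B,D$. In $k((T))^2$, with basis $e_1,e_2$, consider the lattices
\begin{gather*}
\Lambda=Oe_1+Oe_2,\qquad M_1=Oe_2+T^r\Lambda,\qquad M_2=O(e_1+e_2)+T^r\Lambda,\\
\Lambda'=Oe_1+T^dOe_2,\qquad M_3=Oe_1+T^r\Lambda',\qquad M_4=Ov+T^r\Lambda',
\end{gather*}
where $v=e_1+T^de_2$. Let $L_0\supset\dots\supset L_7$ be the chain
\begin{equation}\label{chain}
T^{-r}M_1\supset\Lambda\supset M_2\supset T^r\Lambda\supset T^{r+\delta}\Lambda'\supset T^{r+\delta}M_3\supset T^{2r+\delta}\Lambda'\supset T^{2r+\delta}M_4.
\end{equation}
The successive quotients have dimensions $r,r,r,d+2\delta,r,r,r$. So the filtered module $V=L_0/L_7$ has dimension $m_0=6r+d+2\delta$. Our hypothesis gives $m\ge m_0$ (recall that $m$ is even in type $C$).

2. We claim that $T$ and $\varphi(T)$ are not conjugate by a $k$-linear automorphism of $V$ preserving the filtration. Let $\sigma$ be the substitution $T\mapsto\varphi(T)$, applied to the coordinates in $k((T))^2$. It preserves $L_0,\dots,L_6$. If $\gamma T=\varphi(T)\gamma$ for such an automorphism $\gamma$, then $\sigma\gamma^{-1}\colon V\to L_0/\sigma(L_7)$ is an isomorphism of filtered $O$-modules. It lifts to an endomorphism $\eta$ of the free module $L_0$. Since $\sigma(L_7)\subset TL_0$, Nakayama's lemma shows that $\eta$ is invertible. Therefore $\eta(L_i)=\sigma(L_i)$ for all $i$.

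Write $\eta e_1=\alpha e_1+\beta e_2$ and $\eta e_2=\beta'e_1+\alpha'e_2$. Since $\eta$ preserves $\Lambda,M_1,M_2,M_3$, the coefficients lie in $O$ and
\[
\beta'\in T^rO,\qquad \beta\in T^{r+d}O,\qquad \alpha-\alpha'\in T^rO.
\]
Thus $\eta v-\alpha v\in T^r\Lambda'$. As $\eta$ also preserves $\Lambda'$, we get $\sigma(M_4)=\eta(M_4)\subset M_4$. Consequently
\[
\sigma(v)-v=(\varphi^d-T^d)e_2\in M_4\cap k((T))e_2=T^{r+d}Oe_2.
\]
But $\varphi^d-T^d$ begins with $dcT^{r+d-1}\ne0$. This proves the claim.

Now enlarge the middle quotient of $V$ by adding a direct summand $k^{m-m_0}$ killed by $T$. By the Krull--Schmidt theorem for filtered modules, the claim remains true for the enlarged module. In type $A$, refine its filtration to a complete $T$-stable flag, and let $x$ be the matrix of $T$ in an adapted basis.

3. In the other types we also need a bilinear form. Let $h_0$ be the form on $k((T))^2$, Hermitian with respect to $T\mapsto-T$, with Gram matrix
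\[
\begin{pmatrix}1&-1\\-1&T^{-2}\end{pmatrix}.
\]
It pairs $\Lambda$ and $\Lambda'$ perfectly, and $h_0(e_2,v)=h_0(e_1+e_2,e_1)=0$. So the lattices dual to $\Lambda,M_1,M_2$ are $\Lambda',T^{-r}M_4,T^{-r}M_3$. It follows that duality with respect to $h=T^{-2r-\delta}h_0$ reverses the chain \eqref{chain}. The coefficient of $T^{-1}$ in $h$ is then a non-degenerate $k$-bilinear form on $V$. It is skew-symmetric for $\delta=0$ and symmetric for $\delta=1$. The filtration is self-dual for it, and $T$ is skew-adjoint.

The middle quotient $L_3/L_4$ has a totally isotropic submodule of half its dimension. It is generated by $T^{r+1}e_2$ for $\delta=0$, and by $T^r(e_1+Te_2)$ for $\delta=1$. Give the added summand $k^{m-m_0}$ a split form of the same kind, so that the total form is isometric to the one defining $U$. The filtration now refines to a complete self-dual $T$-stable flag. In a basis adapted to this flag and to the form, the matrix $x$ of $T$ lies in $\ut$. By step 2, it has the required property.
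\end{proof}

\begin{proof}[Proof of Theorems \ref{tfield} and \ref{tmain} b)]
Let $j$ be a positive integer prime to $p$. The Galois automorphism raising $p$-power roots of unity to the $j$th power sends $\chi(g)$ to $\chi(g^j)$. So it fixes $\Q(U)$ if and only if every $g\in U$ is conjugate to $g^j$. The group $U$ has a linear character of order $p$, so $\zeta_p\in\Q(U)$, and we need only consider $j\equiv1\pmod p$, $j>1$.

Write $j=1+cs$, where $s\ge p$ is a power of $p$ and $p\nmid c$. Then $(1+T)^j\equiv1+T+cT^s\pmod{T^{s+1}}$. Hence $\log(g^j)=\varphi(\log g)$ for a series $\varphi\equiv T+cT^s\pmod{T^{s+1}}$, and $\varphi(\ut)\subset\ut$.

If $m\le6r$ and $j\equiv1\pmod r$, then the automorphism fixes $\Q(U)$ by Proposition \ref{pconj}. Thus $\Q(U)\subset\Q(\zeta_r)$. If $m>6r+\varepsilon$ and $j\not\equiv1\pmod{pr}$, then $s\le r$, and the automorphism does not fix $\Q(U)$ by Proposition \ref{pnon} applied to $s$. Thus $\zeta_{pr}\in\Q(U)$. Together with $\zeta_p\in\Q(U)$, this proves Theorem \ref{tfield}.

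By Lemma \ref{lstab}, the functions \eqref{kir} take values in $\Q(\zeta_p)$, whatever bijection is used for $\log$. So the case $r=p$ gives Theorem \ref{tmain} b).
\end{proof}

\section{Dimensions of representations and a remaining proof}\label{sdim}

To prove Theorem \ref{tdim} we compare a product of group commutators with a sum of Lie commutators. Let $\exp$ denote the inverse of our $\log$. For $h\ge1$, let $\mathcal F$ be the free associative $k$-algebra on $x_1,y_1,\dots,x_h,y_h$ modulo the terms of degree at least $2p$. In types $B,C,D$ give it the anti-involution $\dagger$ for which the generators are skew-adjoint. Writing $(g,g')=gg'g^{-1}g'^{-1}$, put
\[
\omega=\sum_{i=1}^h[x_i,y_i],\qquad w=\log\prod_{i=1}^h(\exp x_i,\exp y_i).
\]
The next lemma is a truncated version of the existence of symplectic expansions in characteristic zero \cite{Ma}.

\begin{lemma}\label{lfree}
There is an automorphism of $\mathcal F$ that commutes with $\dagger$, changes the generators only by terms of degree at least $2$, and sends $w$ to $\omega$.
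\end{lemma}
\begin{proof}
Put $u_i=\exp x_i-1$, $v_i=\exp y_i-1$ and $1+\rho=\prod_i(1+u_i,1+v_i)$. Then $\rho^p=0$, so $w=\sum_{0<j<p}(-1)^{j-1}\rho^j/j$. Consider the same expression in the truncated free algebra on $u_i,v_i$ over $\Z_{(p)}$. Over $\Q$ it is the true logarithm of a product of commutators, hence a sum of Lie commutators by the Campbell--Hausdorff formula. The quotient of the algebra by the span of the Lie commutators is the free $\Z_{(p)}$-module on cyclic words, so it has no torsion. The expression is therefore a sum of Lie commutators over $\Z_{(p)}$. Hence $w\in[\mathcal F,\mathcal F]$.

The lowest term of $w$ is $\omega$. Let $w_d$, of degree $d\ge3$, be the next non-zero homogeneous term. By \eqref{cyc}, $w_d=\sum_i([a_i,y_i]+[x_i,b_i])$ with $a_i,b_i$ of degree $d-1$. In types $B,C,D$ the element $w_d$ is skew-adjoint, so we may replace $a_i,b_i$ by their skew-adjoint parts. The automorphism $x_i\mapsto x_i-a_i$, $y_i\mapsto y_i-b_i$ removes $w_d$, preserves $[\mathcal F,\mathcal F]$ and commutes with $\dagger$. Continue by induction on $d$.
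\end{proof}

\begin{proof}[Proof of Theorem \ref{tdim}]
Consider triples $(\st,\zt,\mu)$ consisting of an admissible subalgebra $\st$, an admissible ideal $\zt$ of $\st$ and an admissible form $\mu$ on $\zt$, subject to two conditions:
\begin{itemize}
\item[(i)] $\mu(\st\zt+\zt\st)=0$;
\item[(ii)] $(\st,f)$ is $2p$-small for every admissible extension $f$ of $\mu$ to $\st$.
\end{itemize}
By (i), $\theta_\mu=\theta\circ\mu\circ\log$ is a $U_\st$-invariant linear character of $U_\zt$. We prove that the following two multisets coincide:
\begin{itemize}
\item the degrees of the irreducible characters of $U_\st$ lying over $\theta_\mu$;
\item the square roots of the cardinalities of the $U_\st$-orbits of admissible extensions of $\mu$ to $\st$.
\end{itemize}
The theorem is the case of the triple $(\nt,0,0)$, which satisfies (ii) by Proposition \ref{psmall}. We use induction on $\dim\st/\zt$. Fix an admissible extension $f_0$ of $\mu$, with kernels $\lk,\lk'$. Then $\zt\subset\lk\cap\lk'$.

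1. Suppose $\zt=\lk$. By Lemma \ref{lker} b), $f_0(\st^{2p})=0$. Hence $\st^{2p}\subset\lk=\zt$ and $\mu(\st^{2p})=0$. Let $\Theta$ be the function on $\st$ equal to $\theta\circ\mu$ on $\zt$ and to $0$ elsewhere. It is constant on the cosets of $\st^{2p}$. Since $\st$ is nilpotent, the substitution from Lemma \ref{lfree} permutes the $2h$-tuples of elements of $\ut_\st$. Therefore $\sum\Theta(w)=\sum\Theta(\omega)$, with both sums taken over these tuples.

By Frobenius' formula, an element $g$ of a finite group $H$ can be written as a product of $h$ commutators in $|H|^{2h-1}\sum_\chi\chi(1)^{1-2h}\overline{\chi(g)}$ ways. Hence
\[
\sum\Theta(w)=|U_\st|^{2h-1}|U_\zt|\sum_{\chi\text{ over }\theta_\mu}\chi(1)^{2-2h}.
\]
On $\ut_\st$ we have $\Theta=|\ut_\st:\ut_\zt|^{-1}\sum_f\theta\circ f$, where $f$ runs over the admissible extensions of $\mu$. If $\Omega$ is the orbit of $f$, Lemma \ref{lstab} gives $\sum_{x,y\in\ut_\st}\theta(f([x,y]))=|\ut_\st|^2/|\Omega|$. Hence
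\[
\sum\Theta(\omega)=|\ut_\st|^{2h-1}|\ut_\zt|\sum_{\Omega\text{ over }\mu}|\Omega|^{1-h}.
\]
Thus $\sum\chi(1)^{2-2h}=\sum|\Omega|^{1-h}$ for every $h\ge1$, and the multisets coincide.

2. Suppose $\zt\ne\lk$. Take $a$ from Lemma \ref{lker} a), so that $a\notin\zt$, $a\st+\st a\subset\zt$ and $\mu(a\st)=0$. Put
\[
\zt'=\zt+ka+ka^\dagger,\qquad \st'=\{x\in\st\mid\mu(xa)=\mu(a^\dagger x)=0\},\qquad \nu=|U_\st:U_{\st'}|.
\]
Condition \eqref{conda} holds for every admissible extension of $\mu$. By Lemma \ref{lred}, $\zt'\subset\st'$, and $(\st',\zt',\mu')$ satisfies (i) and (ii) for every admissible extension $\mu'$ of $\mu$ to $\zt'$. The induction hypothesis applies to these triples.

The characters $\theta_{\mu'}$ are $|U_{\zt'}:U_\zt|$ distinct extensions of $\theta_\mu$ to the normal subgroup $U_{\zt'}$ of $U_\st$. So they are all its irreducible characters over $\theta_\mu$. An element $1+x\in U_\st$ fixes $\mu'$ if and only if $\mu([x,\zt'])=0$, that is, $x\in\st'$. Let $\mu'$ run over representatives of the $U_\st$-orbits. By Clifford's theorem, induction is a bijection from the irreducible characters of $U_{\st'}$ over these $\theta_{\mu'}$ to those of $U_\st$ over $\theta_\mu$. It multiplies degrees by $\nu$.

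Each $U_\st$-orbit over $\mu$ meets the set of extensions of exactly one representative $\mu'$. The intersection is a $U_{\st'}$-orbit, and it is $\nu$ times smaller. Now restrict the extensions $f$ of $\mu'$ from $\ut_\st$ to $\ut_{\st'}$. This map is $U_{\st'}$-equivariant, its image consists of all extensions of $\mu'$, and its fibres have $\nu$ elements. For $g\in U_{\zt'}$ and $x\in\ut_\st$ we have
\[
f(g^{-1}xg)=f(x)+\mu([x,\log g]).
\]
The forms $x\mapsto\mu([x,z])$, $z\in\ut_{\zt'}$, have common kernel $\ut_{\st'}$, so they fill its annihilator. Thus each fibre is a single $U_{\zt'}$-orbit. We obtain a bijection from the $U_{\st'}$-orbits in $\ut_{\st'}^*$ over the representatives $\mu'$ to the $U_\st$-orbits over $\mu$. It multiplies cardinalities by $\nu^2$. This completes the induction.
\end{proof}

Finally we prove the lemma used in Proposition \ref{psmall}. It relies on none of the preceding results.

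\begin{lemma}\label{lstrong}
Let $f\in\nt^*$ and let $x$ be an $f$-sequence in $\nt$. There are $f$-sequences $x',x''$ in $\nt$ such that $x'$ is strong, $x''$ has finitely many non-zero terms, and $x_0=x'_0+x''_0$.
\end{lemma}
\begin{proof}
Let $R=k[s,s^{-1}]$. For a finite-dimensional space $W$, regard $R\otimes W$ as the space of finitely supported sequences in $W$, with $s$ acting by the shift. The $k$-dual of $R\otimes\nt^*$ is the space of all sequences in $\nt$. Define an $R$-linear map
\[
\partial\colon R\otimes\bt\to R\otimes\nt^*,\qquad(\partial y)_i(z)=f(zy_i-y_{i-1}z),\quad z\in\nt.
\]
The value of a sequence $x$ on $\partial y$ is $\sum_if(x_iy_i-y_ix_{i+1})$. Put
\[
M=(R\otimes\nt^*)/\partial(R\otimes\nt),\qquad N=\partial(R\otimes\bt)/\partial(R\otimes\nt)\subset M.
\]
Then the $f$-sequences are the $k$-linear forms on $M$, and the strong ones are those vanishing on $N$.

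We show that $N$ is a free $R$-module. Taking diagonal parts identifies $R\otimes(\bt/\nt)$ with the algebra $\mathcal C$ of finitely supported $k$-valued functions on $\{1,\dots,m\}\times\Z$. Thus $N\cong\mathcal C/\mathcal D$, where $\mathcal D$ is the image of $\ker\partial$. For $y,y'\in\ker\partial$ and $z\in\nt$ we have
\[
f(zy_iy'_i)=f(y'_{i-1}zy_i)=f(y_{i-1}y'_{i-1}z).
\]
So $\ker\partial$ is closed under termwise multiplication, and $\mathcal D$ is a shift-invariant subalgebra of $\mathcal C$.

The characteristic function of a non-zero level set of a function in $\mathcal C$ is a polynomial in that function without constant term. Hence $\mathcal D$ is spanned by its idempotents, and then by its minimal idempotents. The latter are the characteristic functions of pairwise disjoint finite sets. The group of shifts permutes these sets freely, so we can choose one point in each set compatibly with shifts. The points not chosen give a $k$-basis of $\mathcal C/\mathcal D$ that the shifts permute freely. Therefore $N$ is free.

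In particular, $N$ meets the torsion submodule $M_{\rm tor}$ of $M$ trivially. Choose a linear form $x'$ on $M$ that vanishes on $N$ and agrees with $x$ on $M_{\rm tor}$. Then $x-x'$ is a form on $M/M_{\rm tor}$. This is a free $R$-module, with a finite basis $u_1,\dots,u_d$. The image of $1\otimes\nt^*$ in it lies in the $k$-span of the $s^ju_l$ with $|j|\le C$, for some $C$. Let $x''$ agree with $x-x'$ on these vectors and vanish on the $s^ju_l$ with $|j|>C$. Then $x''$ is an $f$-sequence, $x''_0=x_0-x'_0$, and $x''_i=0$ for $|i|>2C$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BD} M. Boyarchenko, V. Drinfeld. A motivated introduction to character sheaves and the orbit method for unipotent groups in positive characteristic. arXiv:math/0609769.
\bibitem{Di} J. Dixmier. Enveloping algebras. Grad. Stud. Math. \textbf{11}, AMS, 1996.
\bibitem{Ev} A. Evseev. Reduction for characters of finite algebra groups. J. Algebra \textbf{325} (2011), 321--351.
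\bibitem{HR} L. Hille, G. R\"ohrle. A classification of parabolic subgroups of classical groups with a finite number of orbits on the unipotent radical. Transform. Groups \textbf{4} (1999), 35--52.
\bibitem{IV} M. Ignatev, M. Venchakov. Characters of the unitriangular group and the Mackey method. arXiv:2310.11421.
\bibitem{Ig} M. V. Ignatyev. Orthogonal subsets of classical root systems and coadjoint orbits of unipotent groups. Math. Notes \textbf{86} (2009), 65--80.
\bibitem{IK} I. M. Isaacs, D. Karagueuzian. Conjugacy in groups of upper triangular matrices. J. Algebra \textbf{202} (1998), 704--711; erratum, \textbf{208} (1998), 722.
\bibitem{JZ} A. Jaikin-Zapirain. A counterexample to the fake degree conjecture. Chebyshevskii Sb. \textbf{5} (2004), 188--192.
\bibitem{Ka} D. Kazhdan. Proof of Springer's hypothesis. Israel J. Math. \textbf{28} (1977), 272--286.
\bibitem{Ki} A. A. Kirillov. Variations on the triangular theme. Amer. Math. Soc. Transl. Ser. 2, \textbf{169} (1995), 43--73.
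\bibitem{M1} E. Marberg. Iterative character constructions for algebra groups. Adv. Math. \textbf{228} (2011), 2743--2765.
\bibitem{M2} E. Marberg. Exotic characters of unitriangular matrix groups. J. Pure Appl. Algebra \textbf{216} (2012), 239--254.
\bibitem{Ma} G. Massuyeau. Infinitesimal Morita homomorphisms and the tree-level of the LMO invariant. Bull. Soc. Math. France \textbf{140} (2012), 101--161.
\bibitem{RS} C. M. Ringel, M. Schmeier. Invariant subspaces of nilpotent linear operators, I. J. reine angew. Math. \textbf{614} (2008), 1--52.
\bibitem{RZ} C. M. Ringel, P. Zhang. From submodule categories to preprojective algebras. Math. Z. \textbf{278} (2014), 55--73.
\bibitem{Sa} J. Sangroniz. Characters of algebra groups and unitriangular groups. In: Finite Groups 2003, de Gruyter, 2004, 335--349.
\end{thebibliography}
\end{document}
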